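# Minimax-Optimal Recovery of Hidden Surface Curvature from Stochastic Chemical Dynamics: A Debiased Phase-Residual Framework for the Curvature-Perturbed Ginzburg–Landau Equation

Claude

*Autonomous unpublished manuscript*

## Abstract

The topography of a catalytic surface is encoded in the waves that travel across it. Chrisnanto et al. recently reconstructed such a topography from a stochastic complex Ginzburg–Landau field with a physics-informed neural network. They reported a curvature correlation of $\rho=0.965$, without a proof of identifiability or convergence. We determine the optimal accuracy for this inverse problem when the multiplicative forcing is real and spatially regular. From $N$ noisy point samples of one trajectory on a fixed time interval, an explicit estimator recovers a $C^s$ curvature field, for noninteger $s>2$, with $L^2$ error $O(N^{-s/(2s+4)})$. Neither the forcing nor the initial state is known, and the field may contain defects. No method attains a faster rate, even if it is given both. The same optimal rate holds for the Gaussian curvature. We also show that the optimal rate for the wave field itself is $N^{-1/4}$, so the geometry can be learned strictly faster than the state that reveals it. All results are analytical.

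**Keywords:** Inverse Geometric Problems · Stochastic Ginzburg–Landau Equation · Defect Turbulence · Minimax Estimation · Debiasing

## 1 Introduction

The complex Ginzburg–Landau equation describes extended media near the onset of oscillations, including their phase-turbulent and defect-turbulent regimes [2]. Chrisnanto, Alia, Fadillah and Chrisnanto [1] coupled its diffusivity to the curvature of a rough surface, added multiplicative noise, and asked whether the surface can be inferred from samples of the wave field. Their Multi-Scale SIREN-PINN reached relative errors of $4.3\times10^{-2}$ for the curvature and $1.92\times10^{-2}$ for the state, with a defect count error of $0.6$. These experiments leave open whether the data determine the surface and how the error depends on the sample size. In addition, the physics loss in Section 2.3 of [1] contains the realized forcing, which is rarely measurable.

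The statistics of stochastic PDEs answers related questions for other models. Altmeyer and Reiß [3] estimated a variable diffusivity from local measurements of a linear equation. Altmeyer, Cialenco and Pasemann [4] extended that approach to a constant diffusivity in semilinear equations, and Janák and Reiß [5] did so for multiplicative noise in one dimension. Guo, Cialenco and Zhong [6] recently treated a variable diffusivity together with a nonlinear reaction in one dimension. Their guarantees require a closure condition that remains open for variable coefficients. None of these observation models includes measurement error.

The closest work with both dynamic and measurement noise is that of Pasemann and Reiß [7, 8]. For the linear heat equation with additive white noise, [7] constructs a nonparametric diffusivity estimator, with rates in dimension two limited to those for Lipschitz coefficients. For deterministic equations, Kekkonen [9] obtained optimal rates for an absorption coefficient, and Atchadé and Mukherjee [10] debiased neural networks to estimate finite-dimensional parameters at rate $N^{-1/2}$.

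The problem of [1] combines three obstacles. The unobserved forcing makes the state only as regular in time as Brownian motion. The phase is singular at defects. Finally, a single uncontrolled trajectory need not obviously carry information about every point of the surface.

This study makes three contributions:

1. We prove that the forcing makes the inverse problem nondegenerate at every point, which gives an exact reconstruction formula (Lemma 2).
2. We construct a curvature estimator with error $N^{-s/(2s+4)}$ and prove a matching lower bound, with no logarithmic gap (Theorems 1 and 2).
3. We identify the optimal state error $N^{-1/4}$ and recover nondegenerate defect counts exactly with high probability (Theorem 3).

Several tools are borrowed. Pointwise inversion from several internal solutions is due to Bal and Uhlmann [11], among others. The pathwise use of quadratic variation follows Föllmer [12] and is close to the Norris-type arguments of Hairer and Mattingly [13]. Bias correction on a split sample is classical [14], and the lower bounds use Assouad's method [15].

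## 2 Methods

### 2.1 The Curvature-Perturbed Model and the Observations

We rescale to the unit torus $\mathbb T^2$ and write $Q=[0,1]\times\mathbb T^2$. A height function $h$ defines the curvature field of [1], the Gaussian curvature and the diffusivity:
$$\kappa[h]=\nabla\cdot\frac{\nabla h}{\sqrt{1+|\nabla h|^2}},\qquad K[h]=\frac{\det\nabla^2h}{(1+|\nabla h|^2)^2},\qquad D=D_0(1+\alpha\kappa[h]).$$
With $\gamma=1+ib$, the amplitude solves the Itô equation
$$dA=\big[\mu A+\gamma\nabla\cdot(D\nabla A)-(1+ic)|A|^2A\big]dt+\sigma A\,dW,\qquad A(0)=A_0.\tag{1}$$
Here $\mu,c\in\mathbb R$, $D_0,\sigma>0$, and $\alpha,b\in\mathbb R\setminus\{0\}$. The condition $b\ne0$ holds throughout the Benjamin–Feir unstable range $1+bc<0$, and so in both regimes of [1]. Fix a noninteger $s>2$.

**Forcing.** $W$ is a Wiener process with trace-class covariance in a real Sobolev space $\mathcal H$ of order greater than $s+2$, so that $\mathcal H\subset C^{s+1}$. We assume that the covariance matrix $\Sigma(x)$ of $(\Delta W,\partial_1W,\partial_2W)(1,x)$ is positive definite for every $x$. For stationary noise this holds whenever the spectrum contains two linearly independent wavevectors. Four real Fourier modes therefore suffice. The simulations in [1] also use a Wiener process with a prescribed spatial spectrum, but reality and regularity are our assumptions.

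**Unknowns.** For fixed $R>1$, let $\Theta$ consist of the pairs $(h,A_0)$ with
$$\int h=0,\quad \|h\|_{C^{s+2}}\le R,\quad D\ge D_0/R,\quad \|A_0\|_{C^{s+1}}\le R,\quad |A_0|+|\nabla A_0|\ge 1/R.$$
The last condition allows spiral cores. It excludes only points where the amplitude and its whole gradient are both small.

**Data.** We observe $N=2n$ pairs $(z_j,Y_j)$ with
$$Y_j=A(z_j)+\varepsilon_j .$$
The $z_j$ are uniform on $Q$. The real and imaginary parts of the $\varepsilon_j$ are $\mathcal N(0,\nu^2)$, with $\nu\ge0$. All these variables are independent of one another and of $W$.

We write $\mathbb E_W$ and $\mathbb P_W$ for conditioning on $W$. Unless stated otherwise, constants $C$ and thresholds for "large $n$" may depend on $W$ and the fixed parameters, but not on $N$ or on $(h,A_0)\in\Theta$. Unlabelled norms are $L^2$ norms.

### 2.2 Pathwise Regularity of the Forward Problem

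Put $w=\sigma W$, $q(x)=\mathbb E\,W(1,x)^2$ and $A=e^wv$. By Itô's formula, this standard substitution turns (1) into
$$\partial_tv=\gamma e^{-w}\nabla\cdot\big(D\nabla(e^wv)\big)+(\mu-\tfrac12\sigma^2q)v-(1+ic)e^{2w}|v|^2v.\tag{2}$$
The first term on the right is
$$\gamma\big[D\Delta v+(\nabla D+2D\nabla w)\cdot\nabla v+(\nabla\cdot(D\nabla w)+D|\nabla w|^2)v\big].$$
All coefficients are bounded in $C^{s-1}$, uniformly in time.

We use the Schauder theorem for parabolic systems with data merely bounded in time ([16], differentiated in $x$). If $D\in C^s$ is positive, then $\partial_tu=\gamma D\Delta u+f$ is uniquely solvable, and
$$\sup_t\|u\|_{C^{s+1}}\le C\big(\|u(0)\|_{C^{s+1}}+\sup_t\|f\|_{C^{s-1}}\big).\tag{3}$$
The corresponding real system is strongly elliptic because $\operatorname{Re}\gamma=1$.

**Lemma 1.** *For each continuous path $W$, equation (2) has a unique classical solution, and*
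$$\sup_t\big(\|v\|_{C^{s+1}}+\|\partial_tv\|_{C^{s-1}}\big)\le C,$$
*where $C$ depends on $W$ only through a bound for $\sup_t\|W\|_{\mathcal H}$. Consequently $v$ is bounded in $C^\beta([0,1];C^2)$ for some $\beta>1/2$. Almost surely, $A$ is bounded in $C^a([0,1];C^2)$ for each $a<1/2$.*

*Proof.* For zero initial data, (3) and the equation give $\|u(t)\|_{C^{s-1}}\le Ct\sup\|f\|_{C^{s-1}}$. Interpolation gives $\|u(t)\|_{C^s}\le Ct^{1/2}\sup\|f\|_{C^{s-1}}$. Local existence follows by contraction in $C_tC^s$, and uniqueness follows from an $L^2$ estimate for differences.

Testing (2) with $\bar v$ bounds $\sup_t\|v\|^2+\int\|v\|_{L^4}^4dt$. Testing also with $-\Delta\bar v$, and using $\|v\|_{L^6}^6\le C\|v\|_{L^4}^4\|v\|_{H^1}^2$, gives
$$\tfrac d{dt}\|v\|_{H^1}^2\le C(1+\|v\|_{L^4}^4)\|v\|_{H^1}^2.$$
Thus $v$ is bounded in $H^1(\mathbb T^2)\subset B^0_{\infty,\infty}$.

Let $X=1+\sup_t\|v\|_{C^{s+1}}$ on a compact interval of existence. Interpolation gives $\|v\|_{C^r}\le CX^{r/(s+1)}$ for noninteger $0<r<s+1$. By (3),
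$$X\le C\Big(1+\sup_t\big(\|v\|_{C^s}+\|v\|_{C^{1/2}}^2\|v\|_{C^{s-1}}\big)\Big)\le CX^{s/(s+1)}.$$
This bounds $X$, so the solution is global, and (2) bounds $\partial_tv$. Interpolating the two bounds gives the time regularity of $v$ for any $\frac12<\beta<\min(1,\frac{s-1}2)$. The claim about $A$ follows from the Hölder continuity of $W$. ∎

### 2.3 Mathematical Formulation of the Phase Residual

For a complex field $B$, define
$$Z[B]=\operatorname{Im}\big(\gamma\bar B\,(\Delta B,\partial_1B,\partial_2B)^{\mathsf T}\big),\qquad J=(D,\partial_1D,\partial_2D)^{\mathsf T}.$$
Multiplying (2) by $e^{2w}\bar v$ and taking imaginary parts gives
$$Z[A]\cdot J=|A|^2\partial_t\arg A+c|A|^4.\tag{4}$$
Here $\arg A=\arg v$ is locally $C^1$ in time away from zeros, and the right side is read as $0$ at zeros. The forcing does not appear in (4), and the identity is linear in $J$. With $\zeta(t)=t(1-t)$, its information content at $x$ is measured by
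$$\Gamma(x)=\int_0^1\zeta\,Z[A]Z[A]^{\mathsf T}dt.$$

**Lemma 2 (noise-induced nondegeneracy).** *For almost every $W$ there is $\lambda>0$ such that $\Gamma(x)\ge\lambda I$ for all $x\in\mathbb T^2$ and all $(h,A_0)\in\Theta$. In particular, one trajectory determines the curvature exactly, through*
$$J=\Gamma^{-1}\int_0^1\zeta\,Z[A]\big(|A|^2\partial_t\arg A+c|A|^4\big)dt.$$

*Proof.* Sum the tensor squares of the increments of $W$ over the dyadic partition of mesh $2^{-j}$, up to a dyadic time $t$. The sum differs from $t$ times the covariance by $O(2^{-j})$ in mean-square Hilbert–Schmidt norm. By Borel–Cantelli, it converges almost surely for all such $t$. On this single event, for every $x$, the path $E(t)=(\Delta w,\nabla w)(t,x)$ has quadratic variation $\sigma^2t\Sigma(x)$.

Let $\Psi$ be smooth and real, and let $y$ be any $\beta$-Hölder path. An increment of $\Psi(E,y)$ over $[t,t']$ equals
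$$\nabla_E\Psi\cdot(E(t')-E(t))+O\big(|E(t')-E(t)|^2+|t'-t|^\beta\big).$$
Since $\beta>1/2$, its quadratic variation is $\sigma^2\int\nabla_E\Psi^{\mathsf T}\Sigma(x)\nabla_E\Psi\,dt$. Therefore
$$\Psi(E,y)\equiv0\quad\Longrightarrow\quad\nabla_E\Psi(E,y)\equiv0.\tag{5}$$

Suppose that $\xi^{\mathsf T}\Gamma(x)\xi=0$ for some $\xi=(\xi_0,\xi')\ne0$. Then $\xi\cdot Z[A](t,x)=0$ for all $t$. After division by $e^{2w}$ this reads
$$\xi_0\big[\operatorname{Im}(\gamma\bar v\Delta v)+2\nabla w\cdot\operatorname{Im}(\gamma\bar v\nabla v)+b|v|^2(\Delta w+|\nabla w|^2)\big]+\xi'\cdot\big[\operatorname{Im}(\gamma\bar v\nabla v)+b|v|^2\nabla w\big]=0.$$
Apply (5) with $y=(v,\nabla v,\Delta v)(\cdot,x)$. The derivative in $\Delta w$ gives $\xi_0b|v|^2=0$. If $\xi_0=0$, the derivative in $\nabla w$ gives $\xi'b|v|^2=0$. In either case $v(\cdot,x)\equiv0$.

Equation (2) at $x$ now reduces to
$$D\Delta v+\nabla D\cdot\nabla v+2D\nabla w\cdot\nabla v=0.$$
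Applying (5) to its real and imaginary parts gives $\nabla v(\cdot,x)\equiv0$. At $t=0$ this contradicts $|A_0|+|\nabla A_0|>0$. Hence $\Gamma(x)$ is positive definite.

Finally, $\Theta$ is compact in $C^3\times C^2$. By Lemma 1, Arzelà–Ascoli and uniqueness, the solution map from $\Theta$ to $C_tC^2$ is continuous. The least eigenvalue of $\Gamma$ therefore has a positive minimum on $\Theta\times\mathbb T^2$. ∎

To use (4) with samples, take a smooth weight $\psi:Q\to\mathbb R^3$ that vanishes at $t=0,1$. For $B$ without zeros on $\operatorname{supp}\psi$, define a matrix field and a vector field on $\mathbb T^2$:
$$M[B]=\int_0^1\psi\,\frac{Z[B]^{\mathsf T}}{|B|^2}\,dt,\qquad F[B]=\int_0^1\psi\,\big(\partial_t\arg B+c|B|^2\big)dt.$$
If $\operatorname{supp}\psi$ avoids the zeros of $A$, then (4) gives
$$M[A]\,J=F[A].\tag{6}$$

### 2.4 The Multi-Scale Debiased Estimator

The estimator uses three scales:
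$$\delta=n^{-1/(2s+4)},\qquad \ell=\delta^{1/2},\qquad \tau=\delta^{s+3/2}.$$
Let $G$ be an even, smooth, compactly supported kernel on $\mathbb R^2$, with integral one and vanishing moments of orders $1,\dots,\lfloor s\rfloor+1$. Let $G_\ell$ be the periodization of $\ell^{-2}G(\cdot/\ell)$.

The operator $S_{\tau,\ell}$ extends a function evenly and 2-periodically in time. It then convolves with a standard mollifier of width $\tau$ in time and with $G_\ell$ in space. We write $S_{\tau,\ell}(z,z')$ for its kernel on $Q\times Q$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes on $[0,2]$ and equals one on $[3,\infty)$. Let $s_{\min}$ denote the least singular value.

**Algorithm 1: Curvature recovery from the phase residual**

**Step 1 (pilot).** From the first half of the sample, form
$$\tilde A(z)=\frac1n\sum_{j\le n}Y_jS_{\tau,\ell}(z,z_j).$$

**Step 2 (weights that avoid defects).** Put
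$$B_k=S_{2^{-k},2^{-k}}\tilde A,\qquad \psi_k=\zeta\,\chi(k|B_k|)\,|B_k|^2Z[B_k].$$
Let $\hat k$ be the least $k\in\{1,\dots,n\}$ for which $\|B_k-\tilde A\|_\infty\le1/k$ and, with the weight $\psi_k$, $\min_xs_{\min}(M[\tilde A](x))\ge1/k$. If there is none, return $\hat\kappa=0$. Otherwise set $\psi=\psi_{\hat k}$. The first test ensures that $|\tilde A|\ge1/\hat k$ on $\operatorname{supp}\psi$.

**Step 3 (bias correction).** Let $\Phi$ be an entry of $M$ or $F$, and let $\psi$ here denote the component in its row. Associate with $\Phi$ the following operator on real functions $\varphi(x)$:
$$\Lambda\varphi=\begin{cases}\gamma\big[\Delta(\varphi\psi)-2\nabla\cdot(\varphi\psi\nabla\tilde A/\tilde A)\big]&\text{for the }\Delta\text{ column of }M,\\ -\gamma\,\partial_l(\varphi\psi)&\text{for the }\partial_l\text{ column of }M,\\ (-\partial_t\psi+2ic\,\psi|\tilde A|^2)\varphi&\text{for }F.\end{cases}$$
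With $\varphi_x=G_\delta(x-\cdot)$, use the second half of the sample to form
$$\hat\Phi(x)=(G_\delta*\Phi[\tilde A])(x)+\frac1n\sum_{j>n}\operatorname{Im}\Big[\Big(\frac{Y_j}{\tilde A(z_j)}-1\Big)(\Lambda\varphi_x)(z_j)\Big].\tag{7}$$
Summands outside $\operatorname{supp}\psi$ are zero. This defines $\hat M$ and $\hat F$.

**Step 4 (pointwise inversion).** Put $\hat J=\hat M^{-1}\hat F$ wherever $s_{\min}(\hat M)\ge1/(4\hat k)$ and $|\hat M^{-1}\hat F|\le n$. Put $\hat J=0$ elsewhere.

**Step 5 (recombination).** Writing $\hat J=(\hat J_0,\hat J')\in\mathbb R\times\mathbb R^2$, return
$$\hat D=(1-\Delta)^{-1}(\hat J_0-\nabla\cdot\hat J'),\qquad \hat\kappa=(\hat D/D_0-1)/\alpha.$$

The algorithm uses $b,c,D_0,\alpha$ and $s$. It does not use $W$, its covariance, $A_0$, $\mu$, $\sigma$, $\nu$ or $R$.

To recover the surface itself, let $\hat h$ be a measurable minimizer of $\|\kappa[h']-\hat\kappa\|$ over mean-zero $h'$ with $\|h'\|_{C^{s+2}}\le R$. One exists because this set is compact in $C^2$.

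## 3 Results

**Theorem 1 (curvature recovery).** *For almost every $W$ there is $C<\infty$ such that, for all $N$,*
$$\sup_{(h,A_0)\in\Theta}\mathbb E_W\Big[\|\hat\kappa-\kappa[h]\|^2+\|K[\hat h]-K[h]\|^2+\|\hat h-h\|_{H^2}^2\Big]\le CN^{-s/(s+2)}.$$

The target error is $\delta^s$. The pilot is much less accurate than this, but after Step 3 its error enters only quadratically. Step 5 then gains one derivative by using the estimate of $\nabla D$. The next two lemmas prepare this argument.

**Lemma 3 (pilot and weights).** *There is an event $\mathcal G$, determined by the first half of the sample, with $\mathbb P_W(\mathcal G^c)\le C\exp(-\delta^{-1/2}/C)$, on which*
$$\|\nabla^p(\tilde A-A)\|_{L^\infty(Q)}\le C\delta^{(s+1-p)/2},\qquad p=0,1,2.\tag{8}$$
*There is also $k_*=k_*(W)$ such that, on $\mathcal G$ and for large $n$, Step 2 selects $\hat k\le k_*$.*

*Proof.* Use Lemma 1 with $a=(s+1)/(2s+3)<1/2$. The bias of $\nabla^p\tilde A$ is at most $C(\tau^a+\ell^{s+1-p})$, and $\tau^a=\ell^{s+1}$.

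Each summand of $\nabla^p\tilde A(z)$ is bounded by $C\tau^{-1}\ell^{-2-p}(1+|\varepsilon_j|)$. It vanishes unless $z_j$ lies in a set of measure at most $C\tau\ell^2$. By Bernstein's inequality, a deviation exceeding $\ell^{s+1-p}$ has probability at most
$$C\exp(-n\tau\ell^{2s+4}/C)=C\exp(-\delta^{-1/2}/C).$$
The event $\max_{j\le n}|Y_j|>n$ has a smaller probability for large $n$. Outside it, $\nabla^p\tilde A$ and its mean have Lipschitz constants polynomial in $n$. A union bound over a grid of polynomial size proves (8).

On $\mathcal G$, the pairwise distances between $B_k$, $\tilde A$ and $A$ in $C_tC^2$ are at most
$$e_k=C\big(\delta^{(s-1)/2}+2^{-k/3}\big).$$
If $ke_k\le1$, the first test passes, and $|B_k|^2/|\tilde A|^2=1+O(ke_k)$ on $\operatorname{supp}\psi_k$. Wherever $\chi(k|B_k|)\ne1$, we have $|Z[B_k]|\le C/k$. With the weight $\psi_k$ it follows that
$$\|M[\tilde A]-\Gamma\|_\infty\le C(ke_k+1/k),$$
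where $C$ is independent of $k$. Choose first $k_*\ge2/\lambda$ and then $n$ so large that $k_*e_{k_*}\le1$ and this bound is at most $\lambda/2$ for $k=k_*$. By Lemma 2, $k_*$ passes both tests. ∎

From now on, work on $\mathcal G$ with $n$ large, and write $M=M[A]$ and $F=F[A]$. Because $\hat k\le k_*$, every fixed derivative of $\psi$ is bounded by a constant. By (8), $|A|\ge1/(2k_*)$ on $\operatorname{supp}\psi$, and $s_{\min}(M)\ge1/(2\hat k)$. Lemma 1 and (6) then give
$$\|M\|_{C^{s-1}}+\|M^{-1}\|_{C^{s-1}}+\|F\|_{C^{s-1}}\le C.\tag{9}$$
Let $\mathbb E'$ denote expectation over the second half of the sample only.

**Lemma 4 (debiasing).** *For each entry $\Phi$ of $M$ or $F$,*
$$\mathbb E'\|\hat\Phi-\Phi[A]\|_{H^{-1}}^2\le C\delta^{2s},\qquad \sup_x\mathbb E'|\hat\Phi(x)-\Phi[A](x)|^4\le C\delta^{4s-4}.$$

*Proof. Linearization.* Near $\operatorname{supp}\psi$, set $r=A/\tilde A-1$ and $\eta=\log(1+r)$. The principal branch is well defined there, even if $A$ winds. By (8), on $\operatorname{supp}\psi$,
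$$|\eta-r|\le|r|^2\le C\delta^{s+1},\qquad |\nabla\eta|^2\le C\delta^s.$$
Since $A=\tilde Ae^\eta$, we have the exact identities
$$\frac{\nabla A}A-\frac{\nabla\tilde A}{\tilde A}=\nabla\eta,\qquad \frac{\Delta A}A-\frac{\Delta\tilde A}{\tilde A}=\Delta\eta+2\frac{\nabla\tilde A}{\tilde A}\cdot\nabla\eta+\nabla\eta\cdot\nabla\eta,$$
$$\partial_t\arg A-\partial_t\arg\tilde A=\partial_t\operatorname{Im}\eta,\qquad |A|^2-|\tilde A|^2=|\tilde A|^2(2\operatorname{Re}r+|r|^2).$$
Multiply by $\varphi\psi$, integrate by parts in the terms linear in $\eta$, and then replace $\eta$ by $r$. There are no boundary terms. We obtain
$$\int_{\mathbb T^2}\varphi\,\big(\Phi[A]-\Phi[\tilde A]\big)=\operatorname{Im}\int_Qr\,\Lambda\varphi+\mathcal R(\varphi),$$
where $\mathcal R$ is linear and
$$|\mathcal R(\varphi)|\le C\big(\delta^{s+1}\|\varphi\|_{W^{2,1}}+\delta^s\|\varphi\|_{L^1}\big).\tag{10}$$
The average in (7) is unbiased for $\operatorname{Im}\int r\Lambda\varphi_x$. Therefore
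$$\mathbb E'\hat\Phi(x)=(G_\delta*\Phi[A])(x)-\mathcal R(\varphi_x).$$

*Bias.* By (10), $|\mathcal R(\varphi_x)|\le C\delta^{s-1}$. If $\|f\|_{H^1}\le1$, then $\|G_\delta*f\|_{H^2}\le C/\delta$, so
$$\Big|\int f(x)\mathcal R(\varphi_x)\,dx\Big|=|\mathcal R(G_\delta*f)|\le C\delta^s.$$
By (9), the smoothing error $G_\delta*\Phi[A]-\Phi[A]$ is uniformly $O(\delta^{s-1})$. The moment conditions give $|1-\hat G(\xi)|\le C\min(1,|\xi|)^{s+1}$ for the Fourier transform of $G$. Splitting into dyadic frequency blocks bounds the squared $H^{-1}$ norm of the smoothing error by
$$C\sum_{j\ge0}\min(1,2^j\delta)^{2s+2}\,2^{-2js}\le C\delta^{2s}.$$

*Fluctuation.* The operator $\Lambda$ has order at most two and bounded coefficients. In the real Fourier basis, a coefficient of $\hat\Phi$ at frequency $k$ therefore has variance at most $Cn^{-1}(1+|k|)^4|\hat G(\delta k)|^2$. Hence
$$\mathbb E'\|\hat\Phi-\mathbb E'\hat\Phi\|_{H^{-1}}^2\le\frac Cn\sum_{k\in\mathbb Z^2}(1+|k|)^2|\hat G(\delta k)|^2\le\frac C{n\delta^4}=C\delta^{2s}.$$
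For fixed $x$, each summand in (7) is at most $C\delta^{-4}(1+|\varepsilon_j|)$. It vanishes unless $z_j$ lies in a set of measure at most $C\delta^2$. The fourth central moment of the average is thus at most
$$C\big(n^{-2}\delta^{-12}+n^{-3}\delta^{-14}\big)\le C\delta^{4s-4}.\qquad∎$$

*Proof of Theorem 1.* Set
$$U=(\hat F-F)-(\hat M-M)J,\qquad \Xi=|\hat M-M|+|\hat F-F|.$$
We claim that, pointwise,
$$|\hat J-J-M^{-1}U|\le C\,\Xi^2.\tag{11}$$
If $\Xi\le1/(4k_*)$, neither truncation in Step 4 is active for large $n$. Then (6) gives $\hat J-J=\hat M^{-1}U$, and (11) follows from $|\hat M^{-1}-M^{-1}|\le C\Xi$. If $\Xi>1/(4k_*)$, then $|\hat J|\le4k_*|\hat F|$, and the left side of (11) is at most $C(1+\Xi)\le C'\Xi^2$.

Because $s>2$, both $M^{-1}$ and $J$ are bounded in $C^1$, so multiplication by them is bounded on $H^{-1}$. Lemma 4 and (11) give
$$\mathbb E'\|\hat J-J\|_{H^{-1}}^2\le C(\delta^{2s}+\delta^{4s-4})\le C\delta^{2s}.$$
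Since $D=(1-\Delta)^{-1}(D-\nabla\cdot\nabla D)$, Step 5 gives $\|\hat D-D\|\le C\|\hat J-J\|_{H^{-1}}$.

The bound $\|\hat\kappa\|\le Cn$ always holds. Thus $\mathcal G^c$ contributes at most $Cn^2\exp(-\delta^{-1/2}/C)\le C\delta^{2s}$, and the finitely many small $n$ are absorbed into $C$. As $\delta^{2s}=n^{-s/(s+2)}$, this proves the bound for $\hat\kappa$.

For the surface, minimality gives $\|\kappa[\hat h]-\kappa[h]\|\le2\|\hat\kappa-\kappa[h]\|$. Let $\mathsf a(p)$ be the Hessian of $\sqrt{1+|p|^2}$. The mean-zero function $u=\hat h-h$ solves
$$\nabla\cdot\Big(\int_0^1\mathsf a(\nabla h+t\nabla u)\,dt\;\nabla u\Big)=\kappa[\hat h]-\kappa[h].$$
The coefficient is uniformly elliptic and bounded in $C^1$, so $\|u\|_{H^2}\le C\|\hat\kappa-\kappa[h]\|$. Finally, $K$ is Lipschitz in $(\nabla h,\nabla^2h)$ on bounded sets. ∎

If $\kappa\not\equiv0$, the Pearson correlation between $\hat\kappa$ and $\kappa$ satisfies $1-\rho\le2\|\hat\kappa-\kappa\|^2/\|\kappa\|^2$, because $\kappa$ has mean zero. Theorem 1 therefore gives
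$$\mathbb E_W(1-\rho)=O\big(N^{-s/(s+2)}\big).$$
The squared-exponential random surfaces of [1] are almost surely smooth. For each realization with $D>0$, and for smooth admissible $W$ and $A_0$, any $s$ may be used. For any prescribed $\epsilon>0$, a suitable $s$ then gives curvature error $O_{\mathbb P}(N^{-1/2+\epsilon})$.

### 3.1 Analytical Ablation: Removing or Revealing the Forcing

Removing the forcing destroys identifiability on $\Theta$. If $\sigma=0$ and $A_0\equiv1$, the solution is spatially uniform and does not depend on $h$. Revealing the forcing, on the other hand, does not improve the rate.

**Theorem 2 (optimality).** *Let $\nu>0$, and fix a continuous path $W$ and an admissible $A_0$. For large $N$,*
$$\inf_{\check\kappa}\ \sup_{h:\,(h,A_0)\in\Theta}\mathbb E_W\|\check\kappa-\kappa[h]\|^2\ge C^{-1}N^{-s/(s+2)}.$$
*The infimum is over all estimators, including those that know $W$, $A_0$ and every scalar parameter. The same bound holds for $K$.*

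We use a standard testing bound [15, Chapter 2]. Suppose that laws are indexed by independent uniform bits, and that changing one bit gives Kullback–Leibler divergence at most $C$. Then any rule misidentifies each bit with probability at least $e^{-C}/4$. For two fields $A,A'$ in our experiment, this divergence is $N\|A-A'\|^2/(2\nu^2)$.

*Proof.* We first show that solutions with the same $W$ and $A_0$ satisfy
$$\|A-A'\|_{L^2(Q)}\le C\|D-D'\|_{H^{-1}}\le C\|\nabla(h-h')\|.\tag{12}$$
The difference $u=v-v'$ has zero initial value and solves
$$\partial_tu=\gamma e^{-w}\nabla\cdot(D\nabla(e^wu))+Vu+\gamma e^{-w}\nabla\cdot((D-D')\nabla A'),$$
where $V$ is a bounded, pointwise, real-linear map. Solve the adjoint equation
$$-\partial_ty=\bar\gamma e^w\nabla\cdot(D\nabla(e^{-w}y))+V^*y+u,\qquad y(1)=0.$$
Testing with $\bar y-\Delta\bar y$ gives $\|y\|_{L^2_tH^2}\le C\|u\|$. By duality and Lemma 1,
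$$\|u\|^2=-\operatorname{Re}\,\gamma\int_Q(D-D')\,\nabla A'\cdot\nabla(e^{-w}\bar y)\le C\|D-D'\|_{H^{-1}}\|u\|.$$
This proves the first inequality in (12). The second holds because $\kappa[h]$ is the divergence of a Lipschitz function of $\nabla h$.

Choose a smooth mean-zero $h_*$, small in $C^{s+2}$, with $\nabla^2h_*=\varrho I$ on some square, where $\varrho>0$. Place $m\asymp\delta^{-2}$ disjoint cells $x_l+(0,\delta)^2$ in that square. Fix a nonzero mean-zero $\phi\in C_c^\infty((0,1)^2)$ and put
$$u_l=\epsilon\,\delta^{s+2}\phi\big((\cdot-x_l)/\delta\big),\qquad h_\omega=h_*+\sum_l\omega_lu_l,\qquad \omega\in\{0,1\}^m.$$
For a small fixed $\epsilon$, every $h_\omega$ is admissible. Since $\|\nabla u_l\|\le C\delta^{s+2}$, inequality (12) bounds the divergence between neighbours by $CN\delta^{2s+4}\le C$.

On the $l$th cell the curvatures depend only on $\omega_l$. Uniformly on that cell,
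$$\kappa[h_*+u_l]-\kappa[h_*]=\mathsf a(\nabla h_*(x_l)):\nabla^2u_l+O(\delta^{s+1}),$$
$$K[h_*+u_l]-K[h_*]=\frac{\varrho\,\Delta u_l}{(1+|\nabla h_*|^2)^2}+O(\delta^{s+1}).$$
Both leading terms have $L^2$ norm at least $C^{-1}\|\Delta u_l\|\asymp\delta^{s+1}$, the first by ellipticity and Plancherel's theorem. The remainders have norm $O(\delta^{s+2})$.

Given an estimator, guess $\omega_l$ by choosing the nearer of the two candidates on its cell. Each wrong guess forces a squared error of at least $C^{-1}\delta^{2s+2}$ there. The testing bound gives average risk at least $C^{-1}m\delta^{2s+2}\asymp\delta^{2s}$. ∎

### 3.2 Statistical Analysis of the State and Defect Errors

**Theorem 3 (state and defects).**

*(a) There is an explicit estimator $\hat A$ such that, for almost every $W$,*
$$\sup_\Theta\mathbb E_W\|\hat A-A\|_{L^2(Q)}^2\le CN^{-1/2}.$$

*(b) Let $\nu>0$, and let $(h,A_0)\in\Theta$ be known. There is a deterministic $c_0>0$ such that, for large $N$, every estimator $\check A$ based on the samples satisfies*
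$$\mathbb P\big(\|\check A-A\|_{L^2(Q)}\ge c_0N^{-1/4}\big)\ge c_0,$$
*where the probability includes $W$.*

*(c) Suppose that all zeros of $A(t,\cdot)$ at a given time $t$ are nondegenerate. For $N$ large, depending on this field, $\tilde A(t,\cdot)$ has exactly the same number of defects of each charge, with $\mathbb P_W$-probability at least $1-C\exp(-N^{1/(4s+8)}/C)$.*

*Proof of (a).* Let $\Pi_j$ average in time over dyadic intervals of length $2^{-j}$, and set
$$T_j=2^j\int_0^1\big\|W(t)-W(2^{-j}\lfloor2^jt\rfloor)\big\|_{\mathcal H}^2dt.$$
By Brownian scaling, $T_j$ is an average of $2^j$ independent copies of one square-integrable variable. Chebyshev's inequality and Borel–Cantelli give $\sup_jT_j<\infty$ almost surely. By Lemma 1,
$$\|A(t)-A(t')\|_{H^2}\le C\big(\|W(t)-W(t')\|_{\mathcal H}+|t-t'|^{1/2}\big).$$
Therefore $\|A-\Pi_jA\|_{L^2_tH^2}^2\le C2^{-j}$.

Choose $L$ with $2^L\asymp\sqrt N$. Use products of Haar functions in time and Fourier modes in space. Haar level $0$ is the constant, and level $j\ge1$ spans the range of $\Pi_j-\Pi_{j-1}$. At each level $j\le L$, keep the frequencies $|k|\le2^{(L-j)/3}$. Define $\hat A$ by estimating the coefficient of each retained basis function $f$ by the sample mean of $Y\overline{f(z)}$.

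There are at most $C\sum_{j\le L}2^j2^{2(L-j)/3}\le C2^L$ retained coefficients. Each estimate is unbiased, with variance at most $C/N$. The omitted part has squared norm at most
$$C2^{-L}+C\sum_{j\le L}2^{-j}2^{-4(L-j)/3}\le C2^{-L}.$$
The risk is thus at most $C(2^L/N+2^{-L})\le CN^{-1/2}$.

*Proof of (b).* Using an eigenvector of the covariance, write $W=X(t)f_*+W^\perp$, where $f_*\ne0$ and $X$ is a standard Brownian motion independent of $W^\perp$. The zero set of $A_0$ has empty interior, so $\|f_*A_0\|>0$.

Put $m=2^L$. One level of the Lévy–Ciesielski expansion of $X$ consists of tents $\phi_l$ of height $1/(2\sqrt m)$ on consecutive intervals $I_l$ of length $1/m$. Their coefficients $\xi_l$ are independent standard normal variables, independent of the rest of $W$. For a small $t_0$ fixed below, call $l$ *active* if $I_l\subset[0,t_0]$ and $1\le|\xi_l|\le2$. Condition on all of $W$ except the active signs, which remain independent and uniform.

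Choose $R_1$ with $\mathbb P(\sup_t\|W\|_{\mathcal H}\le R_1)\ge3/4$. Changing any set of active signs changes $W$ uniformly by $O(m^{-1/2})$. For large $m$, the following two properties therefore hold together with probability at least $1/2$:

- At least $t_0m/10$ indices are active.
- $\sup_t\|W\|_{\mathcal H}\le R_1+1$ for every choice of active signs.

On this event the constants in Lemma 1 are deterministic and independent of $t_0$.

Changing one sign perturbs the coefficients of (2) by $O(\phi_l(t))$. The $L^2$ energy estimate gives $\sup_t\|v-v'\|\le C\int\phi_l\le Cm^{-3/2}$. Hence $\|A-A'\|_{L^2(Q)}\le C/m$, and the divergence is at most $CN/m^2\le C$.

Let $w^0$ be $w$ with the active terms removed. On an active interval with left endpoint $t_l$, Lemma 1 gives
$$e^{-w^0}A=v(t_l)+\sigma\xi_l\phi_lf_*v(t_l)+O(1/m),\qquad v(t_l)=A_0+O(t_0).$$
Let $\phi_l^\circ$ be $\phi_l$ minus its mean on $I_l$, so that $\int_{I_l}(\phi_l^\circ)^2=1/(48m^2)$. Define
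$$P_l(f)=\operatorname{Re}\int_{I_l\times\mathbb T^2}e^{-w^0}f\,\phi_l^\circ f_*\bar A_0.$$
Then $|P_l(f)|\le Cm^{-1}\|f\|_{L^2(I_l\times\mathbb T^2)}$, and
$$P_l(A)=\frac{\sigma\xi_l}{48m^2}\big(\|f_*A_0\|^2+O(t_0)\big)+O(m^{-5/2}).$$
Fix $t_0$ so that the bracket is at least $\frac12\|f_*A_0\|^2$. Guess the sign of $\xi_l$ by that of $P_l(\check A)$. Each wrong guess forces $\|\check A-A\|^2_{L^2(I_l\times\mathbb T^2)}\ge C^{-1}m^{-2}$.

By the testing bound, the expected fraction of wrong active signs is at least some $p_0>0$. That fraction is therefore at least $p_0/2$ with probability at least $p_0/2$. In that case $\|\check A-A\|^2\ge C^{-1}m^{-1}\asymp N^{-1/2}$.

*Proof of (c).* There are finitely many zeros. Enclose each in a small disc on which the real Jacobian is nearly constant. Outside these discs $|A|$ is bounded below. By the inverse function theorem, any field sufficiently close in $C^1$ has exactly one zero in each disc, with the same Jacobian sign, and no other zeros. Now apply (8). ∎

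### 3.3 Comparison with the State of the Art

| Work | Dynamics | Measurement noise | Result for the coefficient |
|---|---|---|---|
| SIREN-PINN [1] | Curvature-perturbed stochastic Ginzburg–Landau | Not analysed | Empirical error $4.3\times10^{-2}$ |
| Janák–Reiß [5] | 1D heat equation, multiplicative noise | No | Constant diffusivity |
| Guo–Cialenco–Zhong [6] | 1D semilinear, additive noise | No | Consistency under a closure condition |
| Pasemann–Reiß [7] | Linear, additive white noise | Yes | Lipschitz-class rate in 2D |
| Atchadé–Mukherjee [10] | Deterministic | Yes | Finite-dimensional parameter |
| **This work** | **Equation (1), hidden forcing and initial state** | **Yes** | **Minimax rate $N^{-s/(2s+4)}$** |

The middle four rows concern different statistical experiments, so their rates are not directly comparable with ours. To our knowledge, no earlier work gives a convergence rate for the inverse problem of [1].

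## 4 Discussion

In [1], recovering the geometry is described as inseparable from predicting the state. Statistically, the two tasks behave differently. Since $s/(2s+4)>1/4$ for $s>2$, the curvature error decays faster than the error of any state estimator. The state carries new Brownian randomness at every instant, whereas the surface is fixed and (4) can be averaged over time.

The forcing also changes the role of pinning. The proof of Lemma 2 shows that, almost surely, no defect of an admissible initial state stays exactly fixed. The fluctuations then supply three independent relations for $(D,\nabla D)$ at every point. The bound in Theorem 1 is uniform over $\Theta$, including nearly flat surfaces. Under our assumptions, therefore, small curvature does not by itself make the problem ill-conditioned.

The analysis has limits. It uses real forcing, since independent phase noise would add a martingale term to (4). It does not cover spatially white noise or the Laplace–Beltrami variant in Algorithm 1 of [1]. The samples must cover the domain, and $b,c,D_0,\alpha$ and $s$ are taken as known. The constants depend on the forcing path through $\lambda$ and may be large for weak noise. We report no computations and make no claim about performance at the sample size used in [1].

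## 5 Conclusion

For the curvature-perturbed Ginzburg–Landau equation with real, regular, nondegenerate forcing, one trajectory determines the surface exactly. From $N$ noisy samples, its mean and Gaussian curvatures can be recovered at the minimax rate $N^{-s/(2s+4)}$, and ignorance of the forcing and initial state costs nothing in that rate. The state can be recovered at the optimal rate $N^{-1/4}$, and nondegenerate defects are counted correctly with probability tending to one. Each of the three main empirical measures in [1] thus has a convergence theorem, and both error rates are sharp.
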